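# Short proofs and a correction for self-contact of rods on cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Heijden, Peletier, and Planqué described the energy minimizers of an elastic rod wound on a cylinder: the contact set is an interval, and the contact force consists of point forces with linearly varying weights. We derive the force law, in full generality, from the vanishing of a single second difference. The assertion that every minimizer has a connected contact set is false as stated, and we give two counterexamples. We replace it by statements with short proofs. Apart from contact at the two ends of the rod, some minimizer has a connected contact set whenever minimizers exist, and for smooth coefficients all of them do unless a nontrivial closed ring can be in equilibrium.

**Key words:** elastic rods, self-contact, nonlocal obstacle problem, cut-and-paste arguments.

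## 1. Introduction

For elastic rods that may touch themselves, the existence of minimizers [3] and the Euler–Lagrange equations [9] are well established. Much less is known about where the touching occurs. Computations show that contact sets can have several components [2], and the support of the contact force remains a subject of research [8].

A rare case with a detailed description is that of a thin rod lying on a cylinder, studied by van der Heijden, Peletier, and Planqué [4]. Let $x\in[0,T]$ count turns around the cylinder, and let $u(x)$ be the axial slope of the centerline. One minimizes
$$F(u)=\int_0^T\big[a(u)u'^2+b(u)\big],\qquad u(0)=u(T)=1,$$
subject to the condition that successive turns do not cross:
$$Bu(x):=\int_x^{x+1}u\ \ge 0\qquad\text{for }0\le x\le T-1. \tag{1}$$
For the rod,
$$a(u)=\frac{1}{4\pi^2(1+u^2)^{5/2}},\qquad b(u)=\frac1{r^2(1+u^2)^{3/2}}-\frac{\kappa}{r}\Big(1-\frac u{\sqrt{1+u^2}}\Big), \tag{2}$$
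where $r$ is the radius of the cylinder and $\kappa$ measures the end moment. As in [4], we allow general $a$ and $b$.

The main theorem of [4] has two parts. The contact set $\omega_c=\{x:Bu(x)=0\}$ is an interval [4, Theorems 4 and 5], and on such an interval the contact force is an explicit sum of Dirac masses [4, Theorem 3]. We know of no later proof or correction. This paper considers three questions:

1. What is the shortest route to the formula for the force?
2. Is the contact set of a minimizer always connected?
3. If not, what remains true?

All numbering and comments refer to the arXiv text of [4], which we have not compared with the journal version. No result of [4] is assumed.

## 2. Results

Minimizers satisfy the equation
$$Nu:=-2a(u)u''-a'(u)u'^2+b'(u)=g,\qquad g(x)=f\big((x-1,x]\big), \tag{3}$$
in which the contact force $f$ is a non-negative measure on $\omega_c$ (Theorem 2). One application of the Hahn–Banach theorem replaces the analysis of dual cones that [4] adapts from [1].

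The main simplification concerns the force law (Theorem 3). In [4] it is reached through four lemmas, a reflection, a distinction between integer and non-integer lengths, and a recurrence for the weights. We use instead the distribution function $\Phi$ of $f$. On a contact interval
$$\Phi(x+1)-2\Phi(x)+\Phi(x-1)=0,$$
and $\Phi$ is constant on either side. Linear interpolation then gives both the positions and the weights of the point forces.

Connectedness cannot be proved as stated in [4], because it fails in two ways.

* Contact at $x=0$ or $x=T-1$ need not be tangential. Such end contact can disconnect $\omega_c$ even when $F$ is strictly convex (Example 1). We therefore work with the set $\omega_t$ of tangential contacts, which differs from $\omega_c$ by at most these two points.
* More seriously, a global minimizer with smooth coefficients can have exactly two contact points, both interior (Example 2).

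With $\omega_t$ in place of $\omega_c$, the result of [4] under a comparison principle is correct (Theorem 4). For minimizers we prove the following.

* If a minimizer exists, then there is one for which $\omega_t$ is an interval (Theorem 5). This holds for all continuous $a>0$ and $b$, and the proof uses no differential equation.
* If $b'$ is locally Lipschitz, then for every minimizer the components of $\omega_t$ are at least one turn apart. There is at most one component unless a nontrivial ring equilibrium exists (Theorem 6).
* Under the same smoothness assumption, the contact force of every minimizer is a finite sum of Dirac masses. If all contact is tangential, the force law holds on each component (Corollary 1).

For the functions (2), Theorem 6 gives connectedness of $\omega_t$ for every minimizer when $r$ is large. We do not decide this for all $r$.

We also give a short proof of the first main result of [4], on minimization without the constraint, and improve its bound from $O(1+\sqrt T)$ to $O(1)$ (Theorem 1).

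## 3. Problem setting

Unless stated otherwise, $a,b\in C^1(\mathbb R)$ and $a>0$. Let $K$ be the convex set of those $u\in1+H^1_0(0,T)$ that satisfy (1). A *minimizer* is a global minimizer of $F$ on $K$. The constraint is void for $T<1$, so in Sections 5–7 we take $T\ge1$. Intervals may be empty or consist of one point.

For $u\in K$ we write $h=Bu$. Then $h\in C^1$ and $h'(x)=u(x+1)-u(x)$. The *tangential contact set* is the closed set
$$\omega_t=\{x\in[0,T-1]:h(x)=h'(x)=0\}.$$
Since $h\ge0$, we have $\omega_c\setminus\omega_t\subset\{0,T-1\}$. Consequently $\omega_t$ fails to be an interval exactly when there is a *gap*, by which we mean an interval $(s,t)$ with $s<t$ in $\omega_t$ and $h>0$ on $(s,t)$.

## 4. Minimization without the contact condition

**Theorem 1.** *Let $\bar u<1$ satisfy $-\infty<\inf b<\beta:=\inf_{[\bar u,\infty)}b$. There is a constant $C$, independent of $T$, such that $|\{u\ge\bar u\}|\le C$ whenever $u$ minimizes $F$ on $1+H_0^1(0,T)$.*

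*Proof.* Let $A=\{u\ge\bar u\}$. We may assume that $T$ is large and that $|A|\ge2$. Fix $c$ and $\delta>0$ with $b(c)=\beta-2\delta$. Comparison with a function equal to $c$ on $[1,T-1]$ gives $F(u)\le Tb(c)+O(1)$. Hence $\mu:=\min_x b(u(x))\le\beta-\delta$. Let this minimum be attained at $y$. Then $u(y)<\bar u$, and we let $(s,t)$ be the component of $\{u<\bar u\}$ that contains $y$.

Build a competitor from the arc $u|_{[s,t]}$. Attach at each end an affine ramp of length one between $\bar u$ and $1$, and call the energy of such a ramp $R$. Restore the length $T$ by inserting at $y$ a constant piece, a device also used in [4].

Now compare the values of $F-\mu T$. The common arc cancels, and the constant piece contributes nothing. The integrand for $u$ is non-negative, and is at least $\delta$ on $A$. Therefore $\delta|A|\le2(R-\mu)\le2(R-\inf b)$. ∎

## 5. The Euler–Lagrange equation

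**Definition 1.** A *stationary point* is a function $u\in K\cap W^{2,\infty}$ that satisfies (3) almost everywhere, for some finite measure $f\ge0$ supported in $\omega_c$.

**Theorem 2.** *Every minimizer is a stationary point.*

*Proof.* We use the standard separation argument for multipliers (compare [5, Chapter 9]). Since $K$ is convex, $F'(u)\varphi\ge0$ whenever $u+\varphi\in K$. Thus the affine set
$$\{(F'(u)\varphi,\ B(u+\varphi)):\varphi\in H_0^1\}\subset\mathbb R\times C([0,T-1])$$
misses the open convex cone $\{(\rho,y):\rho<0,\ \min y>0\}$. The Hahn–Banach and Riesz theorems give a number $\lambda\ge0$ and a measure $f\ge0$, not both zero, with
$$\lambda F'(u)\varphi\ge\int B(u+\varphi)\,df\qquad\text{for all }\varphi\in H^1_0.$$
If $\lambda=0$, then $\varphi=1-u$ gives $f=0$. So we may take $\lambda=1$. The choice $\varphi=0$ shows that $f$ is supported in $\omega_c$. Using $\pm\varphi$ and Fubini's theorem, we get $F'(u)\varphi=\int B\varphi\,df=\int g\varphi$, that is,
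$$(2a(u)u')'=a'(u)u'^2+b'(u)-g.$$
The right-hand side is integrable, so $u'$ is bounded. The right-hand side is then bounded, so $u\in W^{2,\infty}$ and (3) holds. ∎

We regard $f$ as a measure on $\mathbb R$ and set $\Phi(x)=f((-\infty,x])$. For all real $x$,
$$g(x)=\Phi(x)-\Phi(x-1),\qquad \Phi(x)=\sum_{k\ge0}g(x-k),\qquad f(\mathbb R)=\sum_{k\in\mathbb Z}g(x+k), \tag{4}$$
and
$$g(x+1)-g(x)=\Phi(x+1)-2\Phi(x)+\Phi(x-1). \tag{5}$$
The function $g$ vanishes outside $[0,T)$ and is right-continuous. It is therefore determined at every point by $Nu$.

## 6. The contact force at a stationary point

**Theorem 3.** *Let $u$ be a stationary point with $[x_0,x_1]\subset\omega_c$, where $x_0<x_1$. Suppose that $f$ vanishes on $(x_0-1,x_0)\cup(x_1,x_1+1)$. Write $x_1-x_0=P-1+p$ with $P\in\mathbb N$ and $0<p\le1$, and let $m=f([x_0,x_1])$. Then*
$$f|_{[x_0,x_1]}=\frac m{P(P+1)}\sum_{i=0}^{P-1}(P-i)\big(\delta_{x_0+i}+\delta_{x_1-i}\big). \tag{6}$$
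*For $x\in[x_0,x_1+1)$, the value $g(x)$ is $m/(P+1)$ if the fractional part of $x-x_0$ is less than $p$, and $m/P$ otherwise.*

*Proof.* On $[x_0,x_1]$ we have $h'=0$, that is, $u(x+1)=u(x)$. As observed in [4], it follows that $g(x+1)=g(x)$ on $[x_0,x_1)$. So the second difference (5) vanishes there. After subtracting a constant from $\Phi$, we also have $\Phi=0$ on $[x_0-1,x_0)$ and $\Phi=m$ on $[x_1,x_1+1)$.

Start at $x_0-1+\theta$, with $0\le\theta<1$, and move right in unit steps. The interval $[x_1,x_1+1)$ is reached after $n=P+1$ steps if $\theta<p$, and after $n=P$ steps otherwise. Along the way $\Phi$ rises from $0$ to $m$ in equal increments, so
$$\Phi(x_0-1+\theta+j)=mj/n,\qquad 0\le j\le n.$$
The increments $m/n$ are the stated values of $g$. The formula also shows that $\Phi$ is a step function. For $0\le i<P$ it has the jump
$$m\Big(\frac{i+1}{P+1}-\frac iP\Big)=\frac{m(P-i)}{P(P+1)}\quad\text{at }x_0+i,$$
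and the jump
$$m\Big(\frac{i+1}{P}-\frac{i+1}{P+1}\Big)=\frac{m(i+1)}{P(P+1)}\quad\text{at }x_0+p+i.$$
When $p=1$, jumps at the same point are added. This is (6). ∎

**Remark 1.** This is [4, Theorem 3], whose constant is $G=m(P+1-p)/(P(P+1))$. For $p=1$ all $P+1$ weights equal $G$. We have corrected two misprints: the second force-free interval appears in [4] as $(x_1+1,x_1+2)$, and the $G$ in the weights $a_i,b_i$ there should be $1$. The interpolation step is the familiar solution of the gambler's ruin problem.

## 7. When the contact set is an interval

Following [4], we say that $N$ satisfies the *comparison principle* if, on every subinterval of $[0,T]$, the inequality $Nu_1\le Nu_2$ together with $u_1\le u_2$ at both endpoints implies $u_1\le u_2$ throughout. The next proof is a condensed form of that of [4, Theorem 4].

**Theorem 4.** *If $N$ satisfies the comparison principle, then $\omega_t$ is an interval for every stationary point.*

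*Proof.* Suppose that $(s,t)$ is a gap, and let $z$ maximize $h$ on it. The functions $u$ and $u(\cdot+1)$ agree at $s$, $z$, and $t$. Since $\Phi$ is constant on $(s,t)$, the difference (5) is non-decreasing there. It is therefore non-positive on $(s,z)$ or non-negative on $(z,t)$. By comparison, $h'\le0$ on $(s,z)$ or $h'\ge0$ on $(z,t)$. Both contradict $h(z)>0$. ∎

For minimizers we use two competitors that were introduced in [4], together with their energy balance. Related cut-and-paste arguments appear in [6, 7]. We write the competitors so as to show their effect: they move one bump of $h$ a unit to the left or to the right.

**Lemma 1.** *Let $u$ be a minimizer with a gap $(s,t)$. Let $\eta=h$ on $[s,t]$ and $\eta=0$ elsewhere on $\mathbb R$. Then*
$$v=u+\eta'\qquad\text{and}\qquad w=u-\eta'(\cdot-1)$$
*are minimizers, and they take only values that $u$ takes.*

*Proof.* Since $h=h'=0$ at $s$ and $t$, we have $\eta\in H^2(\mathbb R)$ and $v,w\in1+H_0^1$. Moreover,
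$$Bv=(h-\eta)+\eta(\cdot+1)\ge0,\qquad Bw=(h-\eta)+\eta(\cdot-1)\ge0. \tag{7}$$
Now $v=u(\cdot+1)$ on $[s,t]$ and $w=u(\cdot-1)$ on $[s+1,t+1]$, and each equals $u$ elsewhere. Hence $F(v)+F(w)=2F(u)$, and neither term is smaller than $F(u)$. ∎

The standard device of selecting a minimizer by a second functional now excludes gaps.

**Theorem 5.** *Let $a>0$ and $b$ be merely continuous. If a minimizer exists, then there is a minimizer for which $\omega_t$ is an interval. If there are at most two minimizers, then each has this property.*

*Proof.* Consider the minimizers whose values lie in the range of a given one. They form a bounded set in $H^1$, which is weakly compact by lower semicontinuity of $F$. Choose $u$ in this set with $\int_0^Txu$ least. If $u$ had a gap, Lemma 1 would give a member $v$ of the set with
$$\int_0^Txv=\int_0^Txu-\int_s^t h<\int_0^Txu,$$
a contradiction. For the last assertion, note that a gap produces three distinct minimizers $u,v,w$. ∎

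To treat all minimizers, we call $q\in W^{2,\infty}(\mathbb R)$ a *ring* if it is $1$-periodic, has mean zero, and satisfies $Nq=\text{constant}$. The function $q=0$ is always a ring.

**Theorem 6.** *Let $b'$ be locally Lipschitz, and let $u$ be any minimizer.*

1. *Every gap has length at least one.*
2. *If $0$ is the only ring, then $\omega_t$ is an interval.*

*Proof.* Let $(s,t)$ be a gap. The functions $v,w$ of Lemma 1 are stationary points by Theorem 2. Write $f_v,g_v$ for the quantities in (3) that belong to $v$. Then $g_v=g$ outside $[s,t)$.

(1) Suppose that $t-s<1$. The set $t+\mathbb Z$ misses $[s,t)$, so the last identity in (4) gives $f_v(\mathbb R)=f(\mathbb R)$. Every set $x+\mathbb Z$ meets $[s,t)$ at most once, so the same identity gives $g_v=g$ everywhere.

Thus $u$ and $v$ solve the same equation and agree on $[t,T]$. In terms of $z=\sqrt{a(u)}\,u'$ that equation reads
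$$u'=\frac z{\sqrt{a(u)}},\qquad z'=\frac{b'(u)-g}{2\sqrt{a(u)}},$$
which is locally Lipschitz in $(u,z)$, uniformly in $x$. Uniqueness gives $v=u$, contradicting $\eta\ne0$.

(2) Now $t-s\ge1$. By (7), $v$ has no contact in $(s-1,s)$. By (4), $f=f_v$ on $(-\infty,s)$. Hence $f$ vanishes on $(s-1,s)$ as well as on $(s,s+1)$, and $g$ equals the constant $f(\{s\})$ on $(s,s+1)$.

Since $w$ is $C^1$ at $s+1$, we have $u'(s)=u'(s+1)$. Together with $s\in\omega_t$, this shows that $u|_{[s,s+1]}$ extends to a ring, and so vanishes. Applying this to $u(T-\cdot)$ shows that $u$ vanishes on $[t,t+1]$ too.

On $(s+1,t)$ we have $g=0$, so $b(u)-a(u)u'^2$ is constant there, with value $b(0)$. Replacing $u$ by zero on this interval is admissible, because each unit window that meets it lies in $[s,t+1]$. The replacement lowers $F$ by $2\int_{s+1}^ta(u)u'^2$. Minimality forces $u=0$ on $[s,t+1]$, so $(s,t)$ is not a gap. ∎

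**Remark 2.** Suppose that $q\neq0$ is a ring, with range $J$. Then $0\in J$, and the first integral of its equation is $a(q)q'^2=b(q)-L(q)$, where $L$ is the chord of $b$ over $J$. Hence
$$2\int_J\sqrt a\ \le\int_0^1\sqrt{a(q)}\,|q'|\ \le\ \Big(\max_J(b-L)\Big)^{1/2}.$$
This is impossible if $b$ is convex. It is also impossible for (2) with $\kappa$ fixed and $r$ large. In that case $b$ and $b''$ are uniformly $O(1/r)$, so the right side is at most $Cr^{-1/2}\min\{1,|J|\}$, while the left side is at least $c\min\{1,|J|\}$.

**Corollary 1.** *Let $u$ be a stationary point for which $\omega_t$ is an interval, or let $u$ be any minimizer and $b'$ locally Lipschitz. Then $f$ is a finite sum of Dirac masses. If $\omega_c=\omega_t$, then (6) holds on every component of $\omega_c$ of positive length.*

*Proof.* The components of $\omega_t$ are at least one unit apart, so there are finitely many. If $\omega_c=\omega_t$, Theorem 3 applies to each component $[x_0,x_1]$ of positive length. In general, atoms at $0$ and $T-1$ allow $\Phi$ at most two values on each of $[x_0-1,x_0)$ and $[x_1,x_1+1)$. The same interpolation then shows that $\Phi$ takes finitely many values in between. ∎

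## 8. Disconnected contact sets

**Example 1: contact at the ends.** Let $T=5/3$, $a=1/2$, and $b(u)=852u$. The operator $Nu=-u''+852$ satisfies the comparison principle. Set
$$u(x)=\begin{cases}1-62x+102x^2,&0\le x\le\frac23,\\ 5+222\,(x-\frac23)(1-x),&\frac23\le x\le1,\\ u(\frac53-x),&1\le x\le\frac53.\end{cases}$$
This function is $C^1$, with $u(2/3)=5$ and $u'(2/3)=74$. The first two pieces have integrals $-82/27$ and $82/27$, so $h(0)=0$. Also $h'(x)=4-12x$. Thus $h(x)=2x(2-3x)$ and $\omega_c=\{0,2/3\}$.

On the three pieces $Nu$ equals $648$, $1296$, and $648$, so (3) holds with $f=648(\delta_0+\delta_{2/3})$. For $v\in K$,
$$F(v)-F(u)=\tfrac12\int(v'-u')^2+\int Bv\,df.$$
Hence $u$ is the unique minimizer. Theorems 4 and 5 of [4] therefore both fail for $\omega_c$.

**Example 2: two interior contact points.** Choose $\varepsilon>0$ and a smooth function $0\le\chi\le1$, equal to $1$ on $[-\varepsilon,\varepsilon]$, with $8\pi^2\int\chi\le1/3$. Let $a=1$, and define $b$ by
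$$b(0)=0,\qquad b'(0)=8\pi^2,\qquad b''=-8\pi^2\chi.$$
Then $b$ is smooth and globally Lipschitz, $b'>64$, and the oscillation of $b'$ is at most $1/3$. Furthermore,
$$b(u)\ge4\pi^2(2u-u^2),\quad\text{with equality for }|u|\le\varepsilon. \tag{8}$$

Let $U$ solve $2U''=b'(U)$ with $U(0)=U'(0)=0$. It is even and satisfies $U''>32$, so $U(\pm\ell)=1$ for some $0<\ell<1/4$. As long as $U\le\varepsilon$, we have $U(x)=1-\cos2\pi x$.

We shift the domain to $[-\ell,n+\ell]$ and write $K_n$ for the admissible set. Let $U_n\in K_n$ be obtained from $U|_{[-\ell,\ell]}$ by inserting the value zero on $[0,n]$. Its energy $F_0$ does not depend on $n$.

*Step 1: $\min_{K_n}F=F_0$ for $n=0,1,2$.* Take $v\in K_n$ and put $\varphi=v-U_n$. Since $NU_n=8\pi^2\mathbf 1_{(0,n)}$, we have $F'(U_n)\varphi=8\pi^2\int_0^nv\ge0$. Taylor's formula gives
$$F(v)-F_0\ge\int\Big[\varphi'^2-\min\big\{4\pi^2\varphi^2,\ \tfrac13|\varphi|\big\}\Big]. \tag{9}$$
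For $n=0$ the domain is shorter than $1/2$, and the right side is non-negative by Poincaré's inequality.

For $n=1,2$ we use induction. Let $\sigma=\max|\varphi|$. The domain is shorter than $3$, so the right side of (9) is at least $\frac43\sigma^2-\sigma$. This settles the case $\sigma\ge1$.

If $\sigma<1$, then $v<1$ on $[0,n]$. So $(Bv)'$ is negative at the left end of its domain and positive at the right end. The minimum $\mu$ of $Bv$ is therefore attained at an interior point $z$, where $v(z)=v(z+1)$. Also $0\le\mu\le Bv(0)<1$. By (8) and Wirtinger's inequality,
$$\int_z^{z+1}\big[v'^2+b(v)\big]\ge4\pi^2(2\mu-\mu^2)\ge0.$$
Delete the piece $[z,z+1]$ and join the remaining parts. A unit window across the joint has integral $Bv(x)+Bv(x+1)-\mu\ge0$. The new function thus lies in $K_{n-1}$ and has energy at most $F(v)$. Hence $F(v)\ge F_0$.

*Step 2: a disconnected minimizer.* Let $y=\varepsilon/(2\pi)$ and
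$$q(x)=\cos2\pi(x-y)-\cos2\pi x.$$
Then $|q|\le\varepsilon$, $q(y)=U(y)$, and $y<\ell$. The function $q$ has mean zero, and by (8) it has zero energy per period. Define
$$u(x)=\begin{cases}U(x),&-\ell\le x\le0,\\ 0,&0\le x\le1,\\ U(x-1),&1\le x\le1+y,\\ q(x),&1+y\le x\le2+y,\\ U(x-2),&2+y\le x\le2+\ell.\end{cases}$$
This is $U$ with two pieces of zero energy inserted, so $F(u)=F_0$. Direct integration gives
$$Bu(x)=\begin{cases}\int_x^0U,&-\ell\le x\le0,\\[1mm] \int_{[x-y,x]\cap[0,1]}(1-\cos2\pi\xi)\,d\xi,&0\le x\le1+y,\\[1mm] \int_y^{x-1}(U-q),&1+y\le x\le1+\ell.\end{cases}$$
On $(y,\ell]$ we have $U>q$. Indeed, $U-q=1-\cos2\pi(x-y)$ where $U\le\varepsilon$, and $U>\varepsilon\ge q$ elsewhere.

Thus $u\in K_2$, and by Step 1 it is a global minimizer. Its contact set is
$$\omega_c=\omega_t=\{0,\,1+y\}\subset(-\ell,1+\ell).$$
So [4, Theorem 5] fails even without end contact, and the hypothesis on rings in Theorem 6 cannot be dropped.

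**Remark 3.** The proof in [4] infers, from $v=u$ to the left of $s$, that $f$ vanishes on $(s-1,t-1)$. But that agreement determines $f$ only on $(-\infty,s)$. For a gap longer than one, an atom at $s$ is not excluded. Example 2 has such an atom, since there $f=8\pi^2(\delta_0+\delta_{1+y})$.
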